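# Sharp adaptive test of independence based on permuted kernel statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albert, Laurent, Marrel and Meynaoui proved that an aggregated HSIC test, calibrated with quantiles that depend on the unknown marginals, has separation rate $O\big((\log\log n/n)^{2\delta/(4\delta+d)}\big)$ over Sobolev balls of unknown regularity $\delta$ in dimension $d$. We determine the exact adaptive detection boundary over the same classes. It is $\big(A\sqrt{2\log\log n}/n\big)^{2\delta/(4\delta+d)}$, with an explicit constant $A$. A Monte Carlo permutation test attains it for every $\delta>0$. This test has the prescribed level for every sample size, uses none of the parameters of the class, and needs no smoothness of the marginals. We also describe the critical window: when $\sqrt{2\log\log n}$ is replaced by $\sqrt{2\log\log n}+D$, the adaptive minimax second kind error at level $\alpha$ converges to $(1-\alpha)\Phi(-D)$.

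## 1. Introduction to sharp independence testing

Nonparametric tests of independence compare a joint law with the product of its marginals. The comparison has been made through distribution functions [10], density estimators [18], characteristic functions [22] and reproducing kernels. The last approach leads to the Hilbert–Schmidt independence criterion (HSIC) of [6]. The power of a kernel test depends on a bandwidth, whose best value depends on the unknown regularity of the alternative. This paper computes exactly what is lost by not knowing that regularity.

### 1.1 The cost of adaptation

Building on the aggregation method of [5], Albert, Laurent, Marrel and Meynaoui [1] combine HSIC tests with Gaussian kernels of several bandwidths. Over Sobolev balls of regularity $\delta$ in dimension $d$, they obtain the upper bound
$$C\,(\log\log n/n)^{2\delta/(4\delta+d)}\tag{1.1}$$
for the separation rate [1, Theorem 3 and Corollary 3], and the lower bound $c\,n^{-2\delta/(4\delta+d)}$ [1, Theorem 4]. They conjecture that the logarithmic term cannot be avoided. Their upper bound concerns a theoretical test, whose quantiles involve the unknown marginals.

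Computable tests that are optimal up to an iterated logarithm are given in [16] and [15] for sufficiently smooth densities. In [19], such a test is obtained over the classes of [1] by a wild bootstrap. We refer to [20] for a survey and to [7] for recent results of the same type. Optimal rates for permutation tests, adaptive versions and a normal approximation of permuted $U$-statistics are obtained in [3]. Earlier asymptotic work includes [11], for known regularity, and [24], on adaptive rates for smooth densities on the unit cube.

More is known for a simple null hypothesis. In Gaussian white noise, Ermakov [4] found the exact constant for known regularity, and Spokoiny [21] showed that adaptation replaces $n$ by $n/\sqrt{\log\log n}$. The test of uniformity is treated in [12]. In the Gaussian model, Ingster and Suslina [13, Chapter 7] found the threshold $\sqrt{2\log\log n}+D$ and the limiting error $(1-\alpha)\Phi(-D)$; see also Ji and Nussbaum [14].

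We prove that this sharp description holds for independence testing, where the null hypothesis is infinite dimensional and the marginals are only bounded. Compared with (1.1), the factor $\log\log n$ is replaced by its square root, the constant and the second order term are exact, the test is a permutation test, and the lower bound matches. To our knowledge, the exact adaptive constant was not known for any nonparametric independence problem.

### 1.2 Setting and notation

We observe i.i.d. pairs $Z_i=(X_i,Y_i)$, $1\le i\le n$, with density $f$ on $\mathbb R^p\times\mathbb R^q$ and marginals $f_1,f_2$. We assume $n\ge16$ and write
$$d=p+q,\qquad \ell=\log\log n,\qquad \bar f=f_1\otimes f_2,\qquad \psi=f-\bar f .$$
A possibly randomized test $\Delta$ with values in $\{0,1\}$ has level $\alpha\in(0,1)$ if $P_f(\Delta=1)\le\alpha$ whenever $\psi=0$. For $R'>0$, consider the assumption
$$\mathcal A_1(R'):\qquad \max\{\|f\|_\infty,\|f_1\|_\infty,\|f_2\|_\infty\}\le R'.$$
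The alternatives are those of [1]. For $\delta,R,\rho>0$, the set $\mathcal F_{\delta,R,R'}(\rho)$ consists of the densities satisfying $\mathcal A_1(R')$ and
$$(2\pi)^{-d}\int|\xi|^{2\delta}|\hat\psi(\xi)|^2d\xi\le R^2,\qquad\|\psi\|_2>\rho,$$
where $\hat\psi(\xi)=\int\psi(z)e^{i\langle z,\xi\rangle}dz$. The uniform separation rate [2] of $\Delta$ is
$$\rho(\Delta;\delta,R,R',\beta)=\inf\Big\{\rho>0:\ \sup_{f\in\mathcal F_{\delta,R,R'}(\rho)}P_f(\Delta=0)\le\beta\Big\}.$$

Let $\kappa=\min(R',R'^2)$, and let $c_d$ be the volume of the unit ball of $\mathbb R^d$ divided by $(2\pi)^d$. For $u>0$, define
$$\rho_n(u)=\Big(\frac{Au}{n}\Big)^{\frac{2\delta}{4\delta+d}},\qquad A^2=\kappa\,c_d\,R^{d/\delta}\,\frac{d+4\delta}{d+2\delta}\Big(1+\frac{4\delta}d\Big)^{\frac d{2\delta}}.\tag{1.2}$$
For fixed $D\in\mathbb R$ and large $n$, our main object is
$$\beta_n(\Delta;\delta,R,R',D)=\sup\Big\{P_f(\Delta=0):\ f\in\mathcal F_{\delta,R,R'}\big(\rho_n(\sqrt{2\ell}+D)\big)\Big\}.$$

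We write $\mathcal N$ for a standard normal variable and $\Phi$ for its distribution function. The Kolmogorov distance between laws is $d_K$. The Lévy distance $d_L(U,V)$ is the least $\epsilon\ge0$ such that $P(U\le x)\le P(V\le x+\epsilon)+\epsilon$ for all $x$, and likewise with $U$ and $V$ exchanged. Positive constants $c,C$ may change between occurrences, and $\varepsilon_n$ denotes a sequence of the form $Cn^{-c}$. The dimensions are fixed.

### 1.3 Kernel measures of dependence

We call *profile* an even measurable function $m$ on $\mathbb R^d$, not almost everywhere zero, such that
$$0\le m(\xi)\le\min\big(1,2e^{-|\xi|^2/2}\big).$$
Let $K$ be its inverse Fourier transform and $K_h=h^{-d}K(\cdot/h)$. We use two kinds of profiles,
$$m_G(\xi)=e^{-|\xi|^2/2}\qquad\text{and}\qquad m_a(\xi)=(1-|\xi|^{2a})_+,\quad a>0 .$$
The first gives the Gaussian kernels of [1]. The second is the family of optimal weights of [4]. Set
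$$\mathrm{HSIC}_{m,h}(f)=\langle\psi,K_h*\psi\rangle=(2\pi)^{-d}\int m(h\xi)|\hat\psi(\xi)|^2d\xi.\tag{1.3}$$
This is the squared maximum mean discrepancy between $f$ and $\bar f$. We keep the name HSIC even when $K$ is not a product kernel.

For a symmetric function $G$ on $\mathbb R^d\times\mathbb R^d$, let $U_2(G)$, $U_3(G)$ and $U_4(G)$ be the averages, over distinct indices, of
$$G(X_i,Y_i;X_j,Y_j),\qquad G(X_i,Y_i;X_j,Y_s),\qquad G(X_i,Y_r;X_j,Y_s).$$
Identifying $K_h$ with $(z,z')\mapsto K_h(z-z')$, we define
$$T_{m,h}=nh^{d/2}\big(U_2-2U_3+U_4\big)(K_h),\qquad \nu=E_fT_{m,h}=nh^{d/2}\,\mathrm{HSIC}_{m,h}(f).$$
For $m=m_G$, this is a multiple of the statistic of [1].

Section 2 studies a single statistic, before and after permutation. Section 3 introduces the aggregated test and gives the upper bounds. Section 4 contains the lower bound and the main result, Theorem 4. The proofs are in the Appendix.

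## 2. Single kernel statistics

In this section, $(m,h)$ is fixed. For $\gamma\in(0,1]$, consider the assumption
$$\mathcal A_2(\gamma):\qquad n^{\gamma-2}\le h^d\le n^{-\gamma}.$$
It allows $nh^d\to0$, which is needed when $\delta<d/4$. The constants in Propositions 1 and 2 and in Theorem 1, including those in $\varepsilon_n$, depend only on $(p,q,R',\gamma)$.

### 2.1 Normal approximation of the observed statistic

Let $E_x$ denote integration of the variable $x$ against $f_1$, and $E_y$ integration of $y$ against $f_2$. Put $\Pi=(I-E_x)(I-E_y)$, and let $H(z,z')$ be obtained by applying $\Pi$ to $K_h(z-z')$ in both $z$ and $z'$. Thus $H$ is centered in each of its four variables. Define
$$\sigma^2=2h^d\|H\|^2_{L_2(\bar f\otimes\bar f)},\qquad\bar\sigma^2=2\|K\|_2^2\,\|\bar f\|_2^2 .$$

**Proposition 1.** *Under $\mathcal A_1(R')$ and $\mathcal A_2(\gamma)$, we have $\sigma\le\bar\sigma\le C$ and $\mathrm{Var}_f(T_{m,h})\le C(1+\nu)$. If moreover $\nu\le\log n$ and $\|\psi\|_2\le n^{-\gamma}$, then under $P_f$,*
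$$d_L(T_{m,h}-\nu,\ \sigma\mathcal N)\le\varepsilon_n .$$

### 2.2 Normal approximation of the permuted statistic

For a permutation $\pi$, let $T^\pi_{m,h}$ be the statistic computed on $(X_i,Y_{\pi(i)})_{i\le n}$.

**Proposition 2.** *Assume $\mathcal A_1(R')$ and $\mathcal A_2(\gamma)$. Let the sample have law $P_f$ and let $\tau$ be an independent uniform permutation. Then*
$$d_L(T^\tau_{m,h},\ \sigma\mathcal N)\le\varepsilon_n .$$

Here $X$ and $Y$ need not be independent, or nearly so. A related approximation is proved in [3] by Stein's method. Our proof cuts the cycles of $\tau$ into arcs, which reduces the statistic to an ordinary degenerate $U$-statistic of i.i.d. blocks.

Aggregation only involves levels that are powers of $1/\log n$, and $\varepsilon_n$ is negligible at such levels. The critical value at level $\alpha'$ is therefore at most about $\sigma\sqrt{2\log(1/\alpha')}$, whereas the bound used in [1] is $C\log(1/\alpha')$. This is the source of the gain over (1.1).

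### 2.3 Control of the mean over Sobolev balls

Write $I_k=I_k(\delta)=(2\pi)^{-d}\int m_\delta^k$. In polar coordinates,
$$I_1=\frac{2\delta\,c_d}{d+2\delta},\qquad I_2=\frac{4\delta}{d+4\delta}\,I_1 .\tag{2.1}$$
The bandwidth associated with $\rho_n(u)$ is
$$h_n(u)=\Big(\frac d{d+4\delta}\,\frac{\rho_n(u)^2}{R^2}\Big)^{1/(2\delta)}.$$
Substitution shows that (1.2) is equivalent to
$$n\,\rho_n(u)^2\,h_n(u)^{d/2}\,I_2/I_1=u\sqrt{2\kappa I_2}.\tag{2.2}$$

**Lemma 1.** *Let $f\in\mathcal F_{\delta,R,R'}(\rho_n(u))$. If $m\ge\lambda m_\delta$ for some $\lambda>0$, and $h\le h_n(u)$, then*
$$\nu\ \ge\ \lambda\Big(\frac h{h_n(u)}\Big)^{d/2}\,u\sqrt{2\kappa I_2}\ \frac{\|\psi\|_2^2}{\rho_n(u)^2}.$$

## 3. Aggregated permutation test of independence

### 3.1 The procedure

Let $\mathcal W$ be a finite collection of pairs $w=(m,h)$. Let $\tau_0$ be the identity, and let $\tau_1,\dots,\tau_B$ be i.i.d. uniform permutations, independent of the sample. For $0\le b\le B$, set
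$$\hat p^{\,b}_w=\frac{\#\{0\le b'\le B:\ T_w^{\tau_{b'}}\ge T_w^{\tau_b}\}}{B+1},\qquad \hat p^{\,b}=\min_{w\in\mathcal W}\hat p^{\,b}_w .$$
The test $\Delta^{\mathcal W}_\alpha$ rejects independence when
$$\#\{0\le b\le B:\ \hat p^{\,b}\le\hat p^{\,0}\}\le\alpha(B+1).$$
This is the classical calibration of the smallest $p$-value [23, 17]. It plays the role of the level correction of [1].

**Proposition 3.** *The test $\Delta^{\mathcal W}_\alpha$ has level $\alpha$ for all $n$ and $B$. If $B+1\ge2|\mathcal W|/\alpha$, then for all $f$, all $w\in\mathcal W$ and all $t\in\mathbb R$,*
$$P_f(\Delta^{\mathcal W}_\alpha=0)\le P_f(T_w<t)+\frac{2|\mathcal W|}\alpha\,P_f(T_w^{\tau_1}\ge t).$$

### 3.2 Oracle-type conditions for the second kind error

The following result may be applied to whichever element of $\mathcal W$ best suits the alternative.

**Theorem 1.** *Assume $\mathcal A_1(R')$ and $B+1\ge2|\mathcal W|/\alpha$. Let $(m,h)\in\mathcal W$ satisfy $\mathcal A_2(\gamma)$, let $x\ge1$, and put*
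$$r_n=\frac{2|\mathcal W|}{\alpha}\big(\Phi(-x)+\varepsilon_n\big).$$

*(a) There is $C_0=C_0(p,q,R',\gamma)$ such that $P_f(\Delta^{\mathcal W}_\alpha=0)\le r_n+C/\nu$ whenever $\nu\ge C_0x$.*

*(b) If $3\varepsilon_n<\nu\le\log n$ and $\|\psi\|_2\le n^{-\gamma}$, then*
$$P_f(\Delta^{\mathcal W}_\alpha=0)\le\Phi\Big(x-\frac{\nu-3\varepsilon_n}{\bar\sigma}\Big)+r_n+\varepsilon_n .$$

### 3.3 Sharp upper bound over Sobolev balls

Consider first the Gaussian collection of [1],
$$\mathcal W_G=\big\{(m_G,2^{-j}):\ 1\le j\le\tfrac2d\log_2(n/\log n)\big\}.$$

**Corollary 1.** *Let $\alpha,\beta\in(0,1)$, $\delta,R,R'>0$ and $B+1\ge2|\mathcal W_G|/\alpha$. For $n$ large enough,*
$$\rho(\Delta_\alpha^{\mathcal W_G};\delta,R,R',\beta)\le C(p,q,\delta,R,R')\Big(\frac{\sqrt{\log\log n}}n\Big)^{2\delta/(4\delta+d)}.$$
*The same bound holds for the theoretical test of [1, Corollary 3].*

To reach the exact constant, we also aggregate over the shape of the kernel. With $j$ and $k$ integers, let
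$$\mathcal W_*=\big\{(m_{k/\ell},\,e^{-j/\ell}):\ 1\le k\le\ell^2,\ 1\le j\le\ell\log n\big\},\qquad B+1\ge\frac{2\ell^4\log n}\alpha,$$
and write $\Delta^*_\alpha=\Delta_\alpha^{\mathcal W_*}$. We also define a variant $\widetilde\Delta_\alpha$. It rejects if $\Delta^{\mathcal W_*}_{\alpha/\ell}$, run with the same $B$, rejects, or if an independent Bernoulli variable with parameter $\alpha-\alpha/\ell$ equals one. Both tests have level $\alpha$, and neither depends on $(\delta,R,R',D)$.

**Theorem 2.** *Let $\alpha\in(0,1)$ and $D\in\mathbb R$. Uniformly for $(\delta,R,R')$ in compact subsets of $(0,\infty)^3$,*
$$\beta_n(\Delta^*_\alpha;\delta,R,R',D)\le\Phi(-D)+o(1),$$
$$\beta_n(\widetilde\Delta_\alpha;\delta,R,R',D)\le(1-\alpha)\Phi(-D)+o(1).$$

The Bernoulli variable serves only to obtain the factor $1-\alpha$. It is not needed for the constant $A$.

## 4. Lower bound for adaptive testing over Sobolev balls

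Fix $R,R'>0$, $D\in\mathbb R$ and $0<\delta_1<\delta_2$. Constants may now depend on these parameters and on $(p,q)$. All estimates are for large $n$ and are uniform in $\delta\in[\delta_1,\delta_2]$.

As in the Gaussian model [21, 13], we mix priors carried by disjoint frequency bands and truncate their likelihood ratios. Rademacher priors on Fourier coefficients are used for independence testing in [3]. Here the alternatives must be smooth on the whole of $\mathbb R^d$, with no loss in the constant. We obtain this from a smooth null density under which the trigonometric system is exactly orthonormal.

Let $\eta=(\log n)^{-4}$. Fix a $C^\infty$ density $\varphi$ supported in $[0,1]$, and put $W=\mathbf 1_{[0,1]}*\eta^{-1}\varphi(\cdot/\eta)$. Then $W$ is a density, $0\le W\le1$, $W=1$ on $[\eta,1]$, and $\hat W$ vanishes on $2\pi\mathbb Z\setminus\{0\}$. Let $\kappa_n=\kappa/(1+\eta)$. Set $l_i=\kappa_n^{-1/(2p)}$ for $i\le p$ and $l_i=\kappa_n^{-1/(2q)}$ for $p<i\le d$, and define
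$$f_0(z)=\prod_{i=1}^d\frac1{l_i}W\Big(\frac{z_i}{l_i}\Big),\qquad\Gamma=\prod_{i=1}^d\frac{2\pi}{l_i}\mathbb Z,\qquad e_\omega(z)=\cos\langle\omega,z\rangle+\sin\langle\omega,z\rangle .$$
The product density $f_0$ is bounded by $\kappa_n$, and its two marginals are bounded by $\sqrt{\kappa_n}\le R'$. Its Fourier transform vanishes on $\Gamma\setminus\{0\}$, and
$$e_\omega(z) e_{\omega'}(z)=\cos\langle\omega-\omega',z\rangle+\sin\langle\omega+\omega',z\rangle.$$
Hence $(e_\omega)_{\omega\in\Gamma}$ is orthonormal in $L_2(f_0)$. Similarly, if $\omega=(\omega_x,\omega_y)\in\Gamma$ has $\omega_x\ne0$ and $\omega_y\neq0$, both marginals of $f_0e_\omega$ vanish.

For each $\delta$, put $u=\sqrt{2\ell}+D$, $\rho=\rho_n(u)$, $h=(1+2/\ell)^{1/(2\delta)}h_n(u)$, and
$$\Omega_\delta=\{\omega\in\Gamma:\ 1/\ell<h|\omega|\le1,\ \omega_x\ne0,\ \omega_y\ne0\}.$$
Sums over $\omega$ run over $\Omega_\delta$. Define $a_\omega\ge0$ and $v=v_\delta>0$ by
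$$a_\omega^2=\Big(1+\frac1\ell\Big)\frac{\rho^2h^d}{I_1}\,m_\delta(h\omega),\qquad v^2=\frac{n^2}2\sum_\omega a_\omega^4 .$$
For $\theta\in\{-1,1\}^{\Omega_\delta}$, let
$$g_\theta=\sum_\omega\theta_\omega a_\omega e_\omega,\qquad f_\theta=f_0\,(1+g_\theta).$$
Let $\Theta_\delta$ be the set of $\theta$ such that $\|g_\theta\|_\infty\le\rho^{1/2}$ and $f_\theta\in\mathcal F_{\delta,R,R'}(\rho)$.

**Lemma 2.** *We have $v_\delta=\sqrt{2\ell}+D+o(1)$. A uniform sign vector belongs to $\Theta_\delta$ with probability at least $1-C\ell^2\eta$.*

Let $L_\delta$ be the average of $dP_{f_\theta}/dP_{f_0}$ over $\theta\in\Theta_\delta$, and let
$$S_\delta=\frac1{2v}\sum_{i\ne j}\sum_\omega a_\omega^2\,e_\omega(Z_i)e_\omega(Z_j).$$

**Proposition 4.** *(i) Under $P_{f_0}$, $d_K(S_\delta,\mathcal N)\le\varepsilon_n$. The same bound holds for $\lambda S_\delta+\lambda'S_{\delta'}$ whenever $\Omega_\delta\cap\Omega_{\delta'}=\emptyset$ and $\lambda^2+\lambda'^2=1$.*

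*(ii) Under $P_{f_\theta}$ with $\theta\in\Theta_\delta$, $d_K(S_\delta-v,\mathcal N)\le\varepsilon_n$.*

*(iii) $E_{f_0}\big(L_\delta-e^{vS_\delta-v^2/2}\,\mathbf 1_{\{S_\delta\le4v\}}\big)^2=o(1)$.*

Part (iii) gives the likelihood ratio its Gaussian form for every $\delta>0$, without any asymptotic equivalence of experiments.

**Theorem 3.** *Let $\alpha\in(0,1)$, and let $\mathcal E\subset[\delta_1,\delta_2]$ have positive outer Lebesgue measure. Every sequence $(\Delta_n)$ of level $\alpha$ tests satisfies*
$$\liminf_{n\to\infty}\ \sup_{\delta\in\mathcal E}\beta_n(\Delta_n;\delta,R,R',D)\ge(1-\alpha)\Phi(-D).$$
*Moreover, $\limsup_n\beta_n(\Delta_n;\delta,R,R',D)\ge(1-\alpha)\Phi(-D)$ for almost every $\delta>0$.*

Theorems 2 and 3 together give the main result.

**Theorem 4.** *Let $\alpha\in(0,1)$, $R,R'>0$ and $0<\delta_1<\delta_2$. The infima below are over all level $\alpha$ tests.*

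*(i) For every $D\in\mathbb R$,*
$$\lim_{n\to\infty}\ \inf_\Delta\ \sup_{\delta\in[\delta_1,\delta_2]}\beta_n(\Delta;\delta,R,R',D)=(1-\alpha)\Phi(-D),$$
*and $\widetilde\Delta_\alpha$ attains the limit.*

*(ii) For every $\beta\in(0,1-\alpha)$, with $A$ given by (1.2),*
$$\lim_{n\to\infty}\ \inf_\Delta\ \sup_{\delta\in[\delta_1,\delta_2]}\frac{\rho(\Delta;\delta,R,R',\beta)}{\big(A\sqrt{2\log\log n}\,/\,n\big)^{2\delta/(4\delta+d)}}=1,$$
*and the permutation test $\Delta^*_\alpha$ attains the limit.*

This settles the question raised in [1]. A loss is unavoidable, but it is the square root of the one in (1.1).

The statements on power are asymptotic, with slowly decreasing remainders, and we make no claim about moderate sample sizes. Also, the kernels of $\mathcal W_*$ are not products, so a direct evaluation of $T_{m,h}$ takes $O(n^4)$ operations. The Gaussian statistics of Corollary 1 keep their usual quadratic cost and already give the optimal order.

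## Appendix. Proofs

### A.1 Two auxiliary lemmas

We have $d_L\le d_K$, and $d_K(U,\mathcal N)\le2d_L(U,\mathcal N)$. Chebyshev's inequality gives, for any coupling and any $s,s'\ge0$,
$$d_L(U,V)\le\big(E(U-V)^2\big)^{1/3},\qquad d_L(s\mathcal N,s'\mathcal N)\le|s^2-s'^2|^{1/3}.\tag{A.1}$$
We also use the theorem of Heyde and Brown [9]. If $(D_b,\mathcal G_b)$ is a finite martingale difference sequence with $\sum_bED_b^2=1$, then, for an absolute constant $C$,
$$d_K\Big(\sum_bD_b,\mathcal N\Big)\le C\Big(\sum_bED_b^4+\mathrm{Var}\sum_bE[D_b^2\mid\mathcal G_{b-1}]\Big)^{1/5}.\tag{A.2}$$
The first lemma is a quantitative form of the martingale argument of Hall [8].

**Lemma 3.** *Let $V,V',V_1,\dots,V_M$ be i.i.d., with $M\ge2$, and let $g$ be bounded and symmetric. Put*
$$U=\sum_{a\ne b}g(V_a,V_b),\qquad g_1(x)=Eg(x,V),\qquad s^2=2M(M-1)Eg(V,V')^2,$$
$$\Lambda(g)=M^2\|g\|_{\rm op}^2+M\sup_xEg(x,V)^2+\|g\|_\infty^2,\qquad\Lambda_1(g)=M^3Eg_1(V)^2,$$
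*where $\|g\|_{\rm op}$ is the norm of the integral operator on the $L_2$ space of the law of $V$. Then $\mathrm{Var}\,U\le s^2+4\Lambda_1(g)$ and, for an absolute constant $C$,*
$$d_L(U-EU,s\mathcal N)\le C\big(\Lambda(g)^{1/8}+\Lambda_1(g)^{1/3}\big).$$

*Proof.* Suppose first that $g_1=0$. We may assume $s>0$. Then $U/2$ is the sum of the martingale differences $D_b=\sum_{a<b}g(V_a,V_b)$. Let $G(x,y)=Eg(x,V)g(y,V)$ and $G_*=\sup_xG(x,x)$, and note that $M^2Eg^2\le s^2$. Conditioning on $V_b$ gives
$$\sum_bED_b^4\le M^2\|g\|_\infty^2Eg^2+3M^3G_*Eg^2\le3\Lambda s^2 .$$
The sum of the conditional variances is
$$\sum_a(M-a)G(V_a,V_a)+2\sum_{a<a'}(M-a')G(V_a,V_{a'}),$$
and its terms are uncorrelated. The quantity $EG(V,V')^2$ is the sum of the fourth powers of the eigenvalues of $g$, so it is at most $\|g\|_{\rm op}^2Eg^2$. The variance of the last display is thus at most
$$M^3G_*Eg^2+2M^4\|g\|^2_{\rm op}Eg^2\le2\Lambda s^2.$$
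By (A.2), $d_L(U,s\mathcal N)\le C(\Lambda/s^2)^{1/5}$. By (A.1), also $d_L(U,s\mathcal N)\le Cs^{2/3}$. Using the first bound when $s^2\ge\Lambda^{3/8}$ and the second otherwise, we get $C\Lambda^{1/8}$.

In general, let $\mu=Eg_1(V)$ and $\bar g(x,y)=g(x,y)-g_1(x)-g_1(y)+\mu$. We have the orthogonal decomposition
$$U-EU=2(M-1)\sum_a\big(g_1(V_a)-\mu\big)+\sum_{a\ne b}\bar g(V_a,V_b).$$
The first term has variance at most $4\Lambda_1$. Since $E\bar g^2=Eg^2-2Eg_1^2+\mu^2$, the second has variance in $[s^2-4\Lambda_1,s^2]$. Finally $\Lambda(\bar g)\le16\Lambda(g)$, so the first case and (A.1) conclude the proof. ∎

The kernel $K$ need not be integrable. The next lemma uses only $\|K_h\|_\infty+\|K_h\|_2^2\le Ch^{-d}$ and the bounds on $m$.

**Lemma 4.** *Assume $\mathcal A_1(R')$ and $h\le1$. Let $F\in\{f,\bar f\}$ and $\mu=\mathrm{HSIC}_{m,h}(f)$. With $C=C(p,q,R')$, the following hold.*

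*(i) $\|H\|_\infty\le Ch^{-d}$ and $\sup_z\int H(z,z')^2F(z')dz'\le Ch^{-d}$. On $L_2(F)$, $\|H\|_{\rm op}\le C$.*

*(ii) $E_fH(X_i,Y_r;X_j,Y_s)^2\le Ch^{-d}$ whenever $i\ne j$ and $r\ne s$.*

*(iii) The function $\chi(z)=\int H(z,z')f(z')dz'$ satisfies $\int\chi f=\mu$ and $\int\chi^2F\le C\mu$.*

*(iv) $\big|2h^d\|H\|^2_{L_2(f\otimes f)}-\sigma^2\big|\le C\big(h^{1/2}+\|\psi\|_2\big)$.*

*Proof.* The function $H$ is a signed sum of 16 terms, each obtained by averaging $K_h$ over some of its four variables. By Jensen's inequality, the second moment of such a term is at most that of $K_h$ with the averaged variables replaced by fresh independent copies. Jensen's inequality also gives
$$\|\Pi g\|_{L_2(F)}\le C\|g\|_2,\qquad g\in L_2(\mathbb R^d).\tag{A.3}$$

(i) The first bound is immediate. For the second, after the replacement, the second argument of $K_h$ is independent of the first and has the bounded density $F$ or $\bar f$. For the third, view $\Pi$ as a map from $L_2(\mathbb R^d)$ to $L_2(F)$. The operator with kernel $H$ is $\Pi\,\mathcal C_h\,\Pi^*$, where $\mathcal C_h$ is convolution by $K_h$ and has norm at most 1.

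(ii) The replacement preserves the conditions $i\neq j$ and $r\ne s$. It therefore suffices to show that $(X_i-X_j,Y_r-Y_s)$ has a bounded density. If $\{i,j\}=\{r,s\}$, condition on $Z_j$: the density is at most $R'$. Otherwise, there is an index in $\{i,j\}\setminus\{r,s\}$ and another in $\{r,s\}\setminus\{i,j\}$. Conditionally on the remaining observations, the density is at most $R'^2$.

(iii) For bounded $g$, $\int(\Pi g)f=\int g\psi$. Hence $\chi=\Pi(K_h*\psi)$ and $\int\chi f=\mu$. Since $m^2\le m$, we have $\|K_h*\psi\|_2^2\le\mu$, and (A.3) applies.

(iv) By Plancherel's formula, for every $y$,
$$\int\Big(\int K_h\big((x,y)-z'\big)f_1(x)dx\Big)^2dz'=(2\pi)^{-d}\int m(h\xi)^2|\hat f_1(\xi_x)|^2d\xi\le Ch^{-q}.$$
Averaging over $y$ gives $Ch^{-p}$ in the same way. Each of the 15 terms of $H-K_h$ contains at least one average, so Jensen's inequality yields $\|H-K_h\|^2_{L_2(F\otimes F)}\le Ch^{1-d}$. Consequently,
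$$h^d\Big|\|H\|^2_{L_2(F\otimes F)}-\|K_h\|^2_{L_2(F\otimes F)}\Big|\le Ch^{1/2}.$$
It remains to apply Young's inequality:
$$\Big|\|K_h\|^2_{L_2(f\otimes f)}-\|K_h\|^2_{L_2(\bar f\otimes\bar f)}\Big|=\big|\langle\psi,K_h^2*(f+\bar f)\rangle\big|\le Ch^{-d}\|\psi\|_2 .\qquad∎$$

### A.2 Proof of Proposition 1

On $L_2(\bar f)$, $\Pi$ is an orthogonal projection. With Young's inequality, this gives $\sigma^2\le2h^d\langle\bar f,K_h^2*\bar f\rangle\le\bar\sigma^2\le C$.

Consider the signed measures $\zeta_{ir}=\frac12(\delta_{X_i}-\delta_{X_r})\otimes(\delta_{Y_i}-\delta_{Y_r})$. The quantity $(U_2-2U_3+U_4)(G)$ is the average of $\iint G\,d\zeta_{ir}\,d\zeta_{js}$ over distinct indices. These measures annihilate functions of $x$ alone and functions of $y$ alone. Therefore, for every data set,
$$T_{m,h}=nh^{d/2}(U_2-2U_3+U_4)(H).\tag{A.4}$$
The centering of $H$ gives the following rule.

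> **(R)** $E_f\big[H(X_i,Y_r;X_j,Y_s)\,H(X_{i'},Y_{r'};X_{j'},Y_{s'})\big]=0$ if some value occurs exactly once among the eight indices.

By Lemma 4(ii), all the other products that appear below have expectation $O(h^{-d})$.

In the expansion of $E_fU_4(H)^2$, a nonzero term involves at most four distinct indices. Thus $E_fU_4(H)^2\le Cn^{-4}h^{-d}$.

In the expansion of $E_fU_3(H)^2$, a nonzero term indexed by $(i,j,s)$ and $(i',j',s')$ has $\{j,s\}\subset\{i',j',s'\}$ and $\{j',s'\}\subset\{i,j,s\}$. There are $O(n^3)$ terms in which the two triples have the same elements. In the $O(n^4)$ others, $\{j,s\}=\{j',s'\}$ and $i\ne i'$. Integrating out $Z_i$ and $Z_{i'}$ bounds each of these by $\int\chi^2\bar f\le C\mu\le C$. Altogether,
$$n^2h^d\,E_f\big(U_4(H)-2U_3(H)\big)^2\le C(n^{-1}+h^d)\le Cn^{-\gamma}.$$

The main term $nh^{d/2}U_2(H)$ has mean $\nu$. It is the statistic of Lemma 3 with $M=n$ and $g=h^{d/2}H/(n-1)$. By Lemma 4,
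$$\Lambda(g)\le C\Big(h^d+\frac1n+\frac1{n^2h^d}\Big)\le Cn^{-\gamma},\qquad\Lambda_1(g)\le Ch^{d/2}\nu,$$
$$|s^2-\sigma^2|\le C\big(n^{-1}+h^{1/2}+\|\psi\|_2\big).$$
Lemma 3 and (A.1) give the two remaining assertions. ∎

### A.3 Proof of Proposition 2

We may assume $n$ large. Let $k=\lceil n^{\gamma/8}\rceil$. The expected number of cycles of $\tau$ is at most $1+\log n$, so $\tau$ has more than $k^{1/4}$ cycles with probability at most $\varepsilon_n$. It thus suffices to treat a fixed permutation $\pi$ with $N\le k^{1/4}$ cycles. We apply (A.4) to the permuted sample and write $U_2^\pi,U_3^\pi,U_4^\pi$ for the three averages of $H$.

**Step 1. The terms of order three and four.** As before, $E(U_4^\pi)^2\le Cn^{-4}h^{-d}$. The terms of $U_3^\pi$ are $H(X_i,Y_{\pi(i)};X_j,Y_{\pi(s)})$. By (R), a product of two of them with nonzero expectation involves at most four distinct values. If $\pi(i)\ne i$, one of these values determines another, which leaves $O(n^3)$ products. If $\pi(i)=i$, there are at most $N$ choices for $i$, hence $O(Nn^3)$ products. Therefore
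$$n^2h^d\,E(U_4^\pi-2U_3^\pi)^2\le CN/n .\tag{A.5}$$

**Step 2. Cutting the cycles.** In each cycle, choose as many disjoint arcs $(i,\pi(i),\dots,\pi^k(i))$ of $k+1$ distinct indices as possible. The total number $M$ of arcs satisfies
$$\frac n{k+1}-N\le M\le\frac n{k+1}.$$
Call the first $k$ indices of each arc *retained*. The number of other indices is $n-Mk\le n/k+kN\le Cn/k$. Let $\mathcal R$ be the set of pairs $i\ne j$ that are not retained indices of two different arcs. Then $|\mathcal R|\le Cn^2/k+nk\le Cn^2/k$.

Write $H_{ij}=H(X_i,Y_{\pi(i)};X_j,Y_{\pi(j)})$. Suppose that $E[H_{ij}H_{i'j'}]\ne0$, and let $I=\{i,j,i',j'\}$. We claim that any $a\in I$ lying on a cycle of length at least 5 belongs to both $\{i,j\}$ and $\{i',j'\}$.

Let $a_1,\pi(a_1),\dots,a_2$ be the maximal run of consecutive elements of $I$ on this cycle that contains $a$. Since $\pi^{-1}(a_1)\notin I$, the value $a_1$ occurs among the eight indices only as one of $i,j,i',j'$. By (R), it belongs to both pairs. Since $\pi(a_2)\notin I$, the same argument applied to the value $\pi(a_2)$ shows that $a_2$ belongs to both pairs. If $a_1=a_2$, then $a=a_1$. If not, both pairs equal $\{a_1,a_2\}$. The claim follows.

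At most $4N$ indices lie on shorter cycles. Each $H_{ij}$ is therefore orthogonal to all but at most $(2+4N)^2$ of the $H_{i'j'}$, and
$$E\Big(\frac{h^{d/2}}{n-1}\sum_{(i,j)\in\mathcal R}H_{ij}\Big)^2\le\frac{CN^2|\mathcal R|}{n^2}\le Ck^{-1/2}.\tag{A.6}$$

**Step 3. The main term.** For the $a$-th arc, let $V_a=(Z_i,Z_{\pi(i)},\dots,Z_{\pi^k(i)})$. These blocks are i.i.d. The part of $nh^{d/2}U_2^\pi$ indexed by pairs outside $\mathcal R$ equals $\sum_{a\ne b}g(V_a,V_b)$, where
$$g\big((x_t,y_t)_{t=0}^k,(x'_t,y'_t)_{t=0}^k\big)=\frac{h^{d/2}}{n-1}\sum_{t,t'=0}^{k-1}H(x_t,y_{t+1};x'_{t'},y'_{t'+1}).$$
The centering of $H$ gives $g_1=0$. By (R), the $k^2$ summands are orthogonal: if two of them have different values of $t$, the smaller value occurs only once, and likewise for $t'$. Under the law of a block, each pair $(x_t,y_{t+1})$ has density $\bar f$. Hence, in Lemma 3,
$$s^2=\frac{M(M-1)k^2}{(n-1)^2}\,\sigma^2=\sigma^2\big(1+O(1/k)\big).$$
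As an operator, each summand is the operator $H$ on $L_2(\bar f)$ composed with a conditional expectation and its adjoint. Lemma 4(i) and the triangle inequality then give
$$\Lambda(g)\le Ck^4\Big(h^d+\frac1n+\frac1{n^2h^d}\Big)\le Cn^{-\gamma/2}.$$
Lemma 3, together with (A.1), (A.5) and (A.6), completes the proof. ∎

### A.4 Proof of Lemma 1

We have $m(h\xi)\ge\lambda(1-h^{2\delta}|\xi|^{2\delta})$. By (1.3), the definition of $h_n(u)$ and (2.1),
$$\mathrm{HSIC}_{m,h}(f)\ge\lambda\Big(\|\psi\|_2^2-\frac d{d+4\delta}\rho_n(u)^2\Big)\ge\lambda\frac{I_2}{I_1}\|\psi\|_2^2 .$$
Multiply by $nh^{d/2}$ and use (2.2). ∎

### A.5 Proof of Proposition 3

For any real numbers $y_0,\dots,y_B$ and any $r\ge0$,
$$\#\big\{b:\ \#\{b':y_{b'}\le y_b\}\le r\big\}\le r.\tag{A.7}$$
To see this, consider the index in this set with the largest $y_b$.

Assume $\psi=0$. Permuting the $Y_i$ first by an independent uniform permutation $\pi$ does not change the joint law of the sample and the $\tau_b$. The permutations $\pi\circ\tau_b$, $0\le b\le B$, are i.i.d. and uniform. Hence the $\hat p^{\,b}$ are exchangeable, and (A.7) with $r=\alpha(B+1)$ gives the level.

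By (A.7), for each $w$, at most $\alpha(B+1)/|\mathcal W|$ indices $b$ satisfy $\hat p^{\,b}_w\le\alpha/|\mathcal W|$. The test therefore rejects whenever $\hat p^{\,0}\le\alpha/|\mathcal W|$. If it does not reject and $T_w\ge t$, then
$$\#\{b\ge1:\ T_w^{\tau_b}\ge t\}>\frac{\alpha(B+1)}{|\mathcal W|}-1\ge\frac{\alpha(B+1)}{2|\mathcal W|}.$$
Markov's inequality gives the result. ∎

### A.6 Proof of Theorem 1

Let $\varepsilon_n$ be a common bound in Propositions 1 and 2, and apply Proposition 3 with $t=\sigma x+2\varepsilon_n$. By Proposition 2,
$$P_f(T_{m,h}^{\tau_1}\ge t)\le\Phi(-x)+\varepsilon_n .\tag{A.8}$$

For (a), choose $C_0$ such that $t\le C_0x/2$. By Chebyshev's inequality and Proposition 1,
$$P_f(T_{m,h}\le t)\le C(1+\nu)/\nu^2\le C/\nu .\tag{A.9}$$

For (b), Proposition 1 gives
$$P_f(T_{m,h}\le t)\le P\big(\sigma\mathcal N\le\sigma x-(\nu-3\varepsilon_n)\big)+\varepsilon_n.$$
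The probability on the right vanishes if $\sigma=0$. Otherwise it is at most $\Phi(x-(\nu-3\varepsilon_n)/\bar\sigma)$, because $\sigma\le\bar\sigma$. ∎

### A.7 Proof of Corollary 1

Take $x=3\sqrt\ell$ and $u=C_1\sqrt\ell$. Since $h_n(u)^d=n^{-2d/(4\delta+d)+o(1)}$, for large $n$ the collection contains a bandwidth $h\in[h_n(u)/2,h_n(u)]$. It satisfies $\mathcal A_2(\gamma)$ for some $\gamma=\gamma(d,\delta)$. As $m_G\ge e^{-1/2}m_\delta$, Lemma 1 gives $\nu\ge C_0x$ on $\mathcal F_{\delta,R,R'}(\rho_n(u))$ if $C_1$ is large enough. By Theorem 1(a), the second kind error tends to zero uniformly on this set.

By [1, Lemma 4], the second kind error of the theoretical test is at most that of the single test with bandwidth $h=2^{-j}$ and level $6\alpha/(\pi j)^2\ge c\alpha(\log n)^{-2}$. Apply (A.8) to the density $\bar f$, which satisfies $\mathcal A_1(\max(R',R'^2))$ and has the same $\sigma$ as $f$. Under $P_{\bar f}$, the permuted and unpermuted statistics have the same law. Since $\Phi(-x)\le(\log n)^{-9/2}$, the null quantile of $T_{m,h}$ at that level is at most $t$ for large $n$. Inequality (A.9) concludes the proof. ∎

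### A.8 Proof of Theorem 2

All estimates are uniform on the given compact set. Let $\alpha'\in\{\alpha,\alpha/\ell\}$, and put
$$u=\sqrt{2\ell}+D,\qquad x=\sqrt{2\ell+10\log\ell}=\sqrt{2\ell}+o(1).$$
Since $|\mathcal W_*|\le\ell^3\log n$ and $\Phi(-x)\le e^{-x^2/2}=\ell^{-5}/\log n$, Theorem 1 applies at level $\alpha'$ with $r_n=o(1)$.

For large $n$, $\mathcal W_*$ contains a pair $(m_a,h)$ with
$$\delta\le a\le\delta+1/\ell,\qquad e^{-1/\ell}h_n(u)\le h\le h_n(u).$$
Fix $\gamma>0$ so small that $h$ satisfies $\mathcal A_2(\gamma)$ and $\rho_n(u)\le n^{-2\gamma}$. Let $f\in\mathcal F_{\delta,R,R'}(\rho_n(u))$. Since $m_a\ge m_\delta$, Lemma 1 gives
$$\nu\ge e^{-d/(2\ell)}\,u\sqrt{2\kappa I_2(\delta)}\ \|\psi\|_2^2/\rho_n(u)^2.\tag{A.10}$$

If $\nu>\log n$, the second kind error is $o(1)$ by Theorem 1(a).

If $\nu\le\log n$, then (A.10) implies $\|\psi\|_2\le n^{-\gamma}$. We have both
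$$\|\bar f\|_2=\|f_1\|_2\|f_2\|_2\le R'\qquad\text{and}\qquad\|\bar f\|_2\le\|f\|_2+\|\psi\|_2\le\sqrt{R'}+n^{-\gamma}.$$
Thus $\|\bar f\|_2\le\sqrt\kappa+n^{-\gamma}$. Moreover, $\|K\|_2^2=I_2(a)=I_2(\delta)(1+O(1/\ell))$ by (2.1). It follows that $\bar\sigma\le\sqrt{2\kappa I_2(\delta)}\,(1+O(1/\ell))$, and (A.10) gives
$$\frac{\nu-3\varepsilon_n}{\bar\sigma}\ge u\big(1-O(1/\ell)\big)=\sqrt{2\ell}+D-o(1).$$
By Theorem 1(b), the second kind error is at most $\Phi(-D)+o(1)$.

The case $\alpha'=\alpha$ is the first assertion. The second follows from the case $\alpha'=\alpha/\ell$, because
$$P_f(\widetilde\Delta_\alpha=0)=(1-\alpha+\alpha/\ell)\,P_f\big(\Delta^{\mathcal W_*}_{\alpha/\ell}=0\big).\qquad∎$$

### A.9 Proof of Lemma 2

The functions $m_\delta$ and $m_\delta^2$ are supported in the unit ball and are Hölder continuous, uniformly in $\delta$. The cells of $h\Gamma$ have volume $(2\pi h)^d\kappa_n$ and diameter $O(h)$, with $h\le\varepsilon_n$. The cells of the points with $h|\omega|\le1$ that are excluded from $\Omega_\delta$ have total volume $O(\ell^{-d}+h)$. Since $d\ge2$, Riemann sums give
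$$\kappa_nh^d\sum_\omega m_\delta(h\omega)^k=I_k+O(\ell^{-2}),\qquad k=1,2 .$$
Using $|\xi|^{2\delta}m_\delta=m_\delta-m_\delta^2$ and $1-I_2/I_1=d/(d+4\delta)$, we obtain
$$\kappa_n\sum_\omega a_\omega^2=\rho^2\Big(1+\frac1\ell+O(\ell^{-2})\Big),\qquad\kappa_n\sum_\omega|\omega|^{2\delta}a_\omega^2=R^2\Big(1-\frac1\ell+O(\ell^{-2})\Big).\tag{A.11}$$
In the same way, by (2.2),
$$v^2=\frac{n^2\rho^4h_n(u)^dI_2}{2\kappa I_1^2}\big(1+O(1/\ell)\big)=u^2\big(1+O(1/\ell)\big).$$
Hence $v=u+o(1)$. Let now $\theta$ be uniform.

**Boundedness.** The function $g_\theta$ is periodic, with a bounded period cell, and its Lipschitz constant is at most $n^C$. Its supremum norm is thus within $\rho^{1/2}/2$ of the maximum of $|g_\theta|$ over a fixed set of at most $n^C$ points. At each of these points, Hoeffding's inequality and (A.11) give
$$P\big(|g_\theta(z)|>\rho^{1/2}/2\big)\le2e^{-c/\rho}.$$
So $\|g_\theta\|_\infty\le\rho^{1/2}\le\eta$ outside an event of probability at most $\varepsilon_n$. In that case $f_\theta$ is a density bounded by $\kappa\le R'$, with the same marginals as $f_0$. It satisfies $\mathcal A_1(R')$, and $\psi=f_0g_\theta$.

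**Separation.** By orthonormality,
$$\|f_0g_\theta\|_2^2=\kappa_n\sum_\omega a_\omega^2-\int f_0(\kappa_n-f_0)g_\theta^2 .$$
The last integral is nonnegative. The set $\{f_0\ne\kappa_n\}$ has mass at most $d\eta$ under $f_0$, so the expectation of this integral is at most $C\eta\rho^2$. It is therefore at most $\rho^2\ell^{-2}$ with probability at least $1-C\ell^2\eta$. On that event, (A.11) gives $\|f_0g_\theta\|_2>\rho$.

**Regularity.** Let $\mathcal D$ be the Fourier multiplier with symbol $|\xi|^\delta$, and let $r_\omega=(\mathcal D-|\omega|^\delta)(f_0e_\omega)$. Then
$$\mathcal D(f_0g_\theta)=f_0\sum_\omega\theta_\omega a_\omega|\omega|^\delta e_\omega+\sum_\omega\theta_\omega a_\omega r_\omega .$$
The squared $L_2$ norm of the first term is at most $\kappa_n\sum|\omega|^{2\delta}a_\omega^2$. For $|\omega|\le1/h$,
$$\big||\xi\pm\omega|^\delta-|\omega|^\delta\big|\le Ch^{-(\delta-1)_+}(1+|\xi|)^\delta,$$
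by subadditivity if $\delta\le1$ and by the mean value theorem otherwise. The derivatives of $f_0$ of order $j\le\lceil\delta_2\rceil$ have $L_2$ norm at most $C\eta^{-j}$. Plancherel's formula thus gives $\|r_\omega\|_2\le Ch^{-(\delta-1)_+}\eta^{-\lceil\delta_2\rceil}$. Since $\sum a_\omega^2\le Ch^{2\delta}$,
$$E\Big\|\sum_\omega\theta_\omega a_\omega r_\omega\Big\|_2^2\le Ch^{2\min(\delta,1)}\eta^{-2\lceil\delta_2\rceil}\le\varepsilon_n .$$
With probability at least $1-\ell^4\varepsilon_n$, the second term therefore has norm at most $\ell^{-2}$. Then (A.11) gives $\|\mathcal D(f_0g_\theta)\|_2\le R$, which is the Sobolev condition. ∎

### A.10 Proof of Proposition 4

We apply Lemma 3 with $M=n$ and $g=(2v)^{-1}\sum_\omega a_\omega^2\,e_\omega\otimes e_\omega$. By (2.2) and Lemma 2, $n\rho^2h^{d/2}$ is of the order of $v$. Hence
$$\max_\omega a_\omega^2\le\frac{Cvh^{d/2}}n,\qquad\sum_\omega a_\omega^2\le\frac{Cv}{nh^{d/2}},\qquad\sum_\omega a_\omega^4=\frac{2v^2}{n^2}.$$
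Under $f_0$, orthonormality and $|e_\omega|\le\sqrt2$ give
$$\Lambda(g)\le C\Big(h^d+\frac1n+\frac1{n^2h^d}\Big)\le\varepsilon_n,\qquad g_1=0,\qquad s^2=1-\frac1n .$$
The same three properties hold for the kernel of $\lambda S_\delta+\lambda'S_{\delta'}$, because kernels built on disjoint sets of frequencies are orthogonal. This proves (i).

For $\theta\in\Theta_\delta$, we have $|f_\theta-f_0|\le\rho^{1/2}f_0$. Under $f_\theta$, the bound on $\Lambda(g)$ is therefore unchanged up to a constant, and $s^2=1+O(\rho^{1/2}+1/n)$. Also $g_1=(2v)^{-1}\sum\theta_\omega a_\omega^3e_\omega$, so that
$$E_{f_\theta}S_\delta=v\Big(1-\frac1n\Big),\qquad\Lambda_1(g)\le\frac{Cn^3}{v^2}\sum_\omega a_\omega^6\le Cvh^{d/2}\le\varepsilon_n .$$
This proves (ii).

For (iii), let $\theta,\theta'\in\Theta_\delta$. Then
$$0\le\int(1+g_\theta)(1+g_{\theta'})f_0=1+\sum_\omega a_\omega^2\theta_\omega\theta'_\omega\le\exp\Big(\sum_\omega a_\omega^2\theta_\omega\theta'_\omega\Big).$$
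Raise this to the power $n$ and average. Since $e^{v^2}\le(\log n)^3$, Lemma 2 gives
$$E_{f_0}L_\delta^2\le(1-C\ell^2\eta)^{-2}\prod_\omega\cosh(na_\omega^2)\le(1+C\ell^2\eta)\,e^{v^2}=e^{v^2}+o(1).$$
Let $\phi(x)=e^{vx-v^2/2}\mathbf 1_{\{x\le4v\}}$. The total variations of $\phi$ and $\phi^2$ are at most $2e^{7v^2}\le2(\log n)^{21}$. By (i), (ii) and integration by parts,
$$E_{f_0}\phi(S_\delta)^2=E\phi(\mathcal N)^2+o(1),\qquad E_{f_0}[L_\delta\,\phi(S_\delta)]=E\phi(\mathcal N+v)+o(1).$$
Both Gaussian expectations equal $e^{v^2}\Phi(2v)$. Therefore
$$E_{f_0}\big(L_\delta-\phi(S_\delta)\big)^2\le e^{v^2}\Phi(-2v)+o(1)\le e^{-v^2}+o(1)=o(1).\qquad∎$$

### A.11 Proof of Theorem 3

**Step 1. Disjoint frequency bands.** Let $\mathcal E_n$ be a maximal subset of $\mathcal E$ whose points are at least $\ell/\log n$ apart. The intervals of this radius centered at these points cover $\mathcal E$. Hence $J=|\mathcal E_n|\ge c\log n/\ell$, with $c$ depending on $\mathcal E$. The bandwidth attached to $\delta$ satisfies
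$$\log\frac1h=\frac2{4\delta+d}\log\frac nu+O(1).$$
For two distinct points of $\mathcal E_n$, these logarithms differ by at least $c\ell-O(1)>\log\ell$. The sets $\Omega_\delta$, $\delta\in\mathcal E_n$, are thus pairwise disjoint.

**Step 2. Truncation.** Fix $\epsilon>0$, on which constants may now depend, and a $C^\infty$ function $\vartheta$ with $\mathbf 1_{(-\infty,-1]}\le\vartheta\le\mathbf 1_{(-\infty,0]}$. Put $t=\sqrt{2\ell}-\epsilon$ and
$$\phi_\delta(x)=e^{v_\delta x-v_\delta^2/2}\,\vartheta\Big(\frac{x-t}\epsilon\Big),\qquad Q=\frac1J\sum_{\delta\in\mathcal E_n}\phi_\delta(S_\delta).$$
We have
$$0\le\phi_\delta\le e^{t^2/2}=e^{\epsilon^2/2-\epsilon\sqrt{2\ell}}\log n=o(J).\tag{A.12}$$
The $L_1$ norms of $\phi_\delta$ and of its first three derivatives are at most $C(\log n)^2$. By Proposition 4(i), $E_{f_0}\phi_\delta(S_\delta)=E\phi_\delta(\mathcal N)+o(1)$. By Lemma 2,
$$1\ge E\phi_\delta(\mathcal N)\ge\Phi(t-\epsilon-v_\delta)=\Phi(-D-2\epsilon)+o(1).\tag{A.13}$$

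**Step 3. Concentration of $Q$.** By (A.12) and (A.13), $E_{f_0}\phi_\delta(S_\delta)^2=o(J)$. Now let $\delta\ne\delta'$ in $\mathcal E_n$. Let $\Psi$ be the distribution function, under $P_{f_0}$, of $\lambda S_\delta+\lambda'S_{\delta'}$ with $\lambda^2+\lambda'^2=1$. By Proposition 4(i) and Chebyshev's inequality, $|\Psi(x)-\Phi(x)|\le\min(\varepsilon_n,x^{-2})$. Hence $\int|\Psi-\Phi|\le4\sqrt{\varepsilon_n}$, and for all real $y,y'$,
$$\Big|E_{f_0}e^{i(yS_\delta+y'S_{\delta'})}-e^{-(y^2+y'^2)/2}\Big|\le4(|y|+|y'|)\sqrt{\varepsilon_n}.$$
The bounds on the derivatives give $|\hat\phi_\delta(y)|\le C(\log n)^2(1+|y|)^{-3}$. By Fourier inversion,
$$\big|E_{f_0}[\phi_\delta(S_\delta)\phi_{\delta'}(S_{\delta'})]-E\phi_\delta(\mathcal N)\,E\phi_{\delta'}(\mathcal N)\big|\le C(\log n)^4\sqrt{\varepsilon_n}.$$
The covariances therefore tend to zero uniformly, and $\mathrm{Var}_{f_0}Q=o(1)$.

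**Step 4. Conclusion.** Since $t\le4v_\delta$, we have $\phi_\delta(x)\le e^{v_\delta x-v_\delta^2/2}\mathbf 1_{\{x\le4v_\delta\}}$. Bounding the supremum from below by an average and using Proposition 4(iii), we get
$$\begin{aligned}\sup_{\delta\in\mathcal E}\beta_n(\Delta_n;\delta,R,R',D)&\ge\frac1J\sum_{\delta\in\mathcal E_n}E_{f_0}[(1-\Delta_n)L_\delta]\\&\ge E_{f_0}[(1-\Delta_n)Q]-o(1)\\&\ge(1-\alpha)E_{f_0}Q-\sqrt{\mathrm{Var}_{f_0}Q}-o(1)\\&\ge(1-\alpha)\Phi(-D-2\epsilon)-o(1).\end{aligned}$$
Letting $\epsilon\to0$ proves the first assertion.

For an integer $k\ge2$, consider the set of $\delta\in[1/k,k]$ such that $\beta_n(\Delta_n;\delta,R,R',D)\le(1-\alpha)\Phi(-D)-1/k$ for all $n\ge k$. By the first assertion, this set is negligible. Taking the union over $k$ proves the second. ∎

### A.12 Proof of Theorem 4

Part (i) is the combination of Theorems 2 and 3.

For (ii), note that for fixed $D$, $\rho_n(\sqrt{2\ell}+D)/\rho_n(\sqrt{2\ell})\to1$ uniformly in $\delta$. Choose $D$ with $\Phi(-D)<\beta$. By Theorem 2, for large $n$, the separation rate of $\Delta^*_\alpha$ is at most $\rho_n(\sqrt{2\ell}+D)$ for all $\delta\in[\delta_1,\delta_2]$. Next choose $D'$ with $(1-\alpha)\Phi(-D')>\beta$. By part (i), for large $n$, every level $\alpha$ test has separation rate at least $\rho_n(\sqrt{2\ell}+D')$ for some $\delta\in[\delta_1,\delta_2]$. ∎
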